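\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\aW}{\alpha_W}
\newcommand{\aT}{\alpha_\Theta}
\begin{document}

\begin{center}
{\huge\bf A QCD Effective Charge with\\[0.5ex] an Exact Infrared Fixed Point}\\[20pt]
{\small 2026 December}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20pt}
\centerline{\bf\large Abstract}
\vspace{10pt}

We construct an effective charge for quantum chromodynamics (QCD),
$\aW(Q^2)$, from the response of the vacuum to a Weyl rescaling of the
metric. It is gauge invariant and involves no hadron target, choice of vertex
or adjustable parameter. Assuming unitarity, standard analyticity, asymptotic
freedom and the accepted low-energy spectrum, we show that $\aW$ has a positive
spectral representation. It therefore has no Landau pole, decreases
monotonically and freezes in the infrared. The freezing value is fixed by the
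conformal anomaly: $\aW(0)=587\pi/1620$ for three massless flavors, and
$119\pi/324$ if all three are massive. We first compute $\aW$ to
next-to-leading order, finding a scale parameter 4\% above that of the
Bjorken sum rule charge. We then derive nonperturbative bounds on its
$\beta$-function and an exact matching relation at heavy-quark thresholds.
Finally, we show that a companion charge, computable on the lattice, must
freeze at a larger value. This establishes, for gapped theories, an inequality
conjectured by Anselmi. The charge $\aW$ is not directly measured, and between
its two limits we bound it rather than compute it.

\tableofcontents

\chapter{Preamble}

A coupling that describes QCD at every scale should agree with perturbative QCD
(pQCD) in the ultraviolet (UV) and remain meaningful in the infrared
(IR).\footnote{Abbreviations are listed after Ch.\,\ref{summary}.}
Deur, Brodsky and Roberts \cite{DBR} identify such a coupling through the near
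coincidence of three charges:
$\alpha_{g_1}$, extracted from the Bjorken sum \cite{Grunberg,DeurData};
its model in holographic light-front QCD (HLFQCD) \cite{BdTD};
and the process-independent (PI) charge $\hat\alpha$ \cite{Binosi,Cui}.
They conclude that the coupling is finite, monotonic and frozen in the IR, and
note that a further candidate would be valuable.

For none of the three are all these properties derived from general principles.
The charge $\alpha_{g_1}$ depends on a process, its value
$\alpha_{g_1}(0)=\pi$ is kinematic, and its monotonicity is empirical.
The HLFQCD charge takes its normalization from $\alpha_{g_1}$.
The PI charge is computed numerically in Landau gauge, and the current value
remains $\hat\alpha(0)/\pi=0.97(4)$ \cite{Cui,Recent}.

Later work has extended the holographic charge into the UV
\cite{HLFHS,Deur26}. That extension rests on an interpolating ansatz and has
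singularities off the real $Q^2$ axis. Other holographic constructions are
matched to pQCD at an intermediate scale \cite{AyalaCvetic,Cancio}.
Analytic couplings \cite{SS,Kotikov} have a spectral representation, but their
spectral function is perturbative or modelled at low energy.

In this article, we obtain a charge for which finiteness, monotonicity,
analyticity and the freezing value all follow from general principles.
The main result is
\begin{equation}
\aW(Q^2)=\int d\nu(s)\,\frac{s}{s+Q^2}\,,\quad d\nu\ge0\,,\qquad
\aW(0)=\frac{2\pi}{45}\,
\frac{62N_A+11N_cn_f-N_\pi}{N_A\beta_0}\,.
\label{main}
\end{equation}
Here $N_A=N_c^2-1$, $\beta_0=(11N_c-2n_f)/3$, and $N_\pi$ is the number of
massless Nambu--Goldstone bosons. The measure $d\nu$ is a sum over physical
hadronic states.

Our starting point is the dilaton sum rule of Komargodski and Schwimmer
\cite{KS}, in the form given by Luty, Polchinski and Rattazzi \cite{LPR}.
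It supplies a monotonic function that interpolates between the UV and IR
conformal anomalies. That function is related \cite{Baume} to the one of Jack
and Osborn \cite{JO}, whose first correction in a gauge theory is linear in
$\alpha_s$. Anselmi \cite{Anselmi99,Anselmi02} and Prochazka and Zwicky
\cite{PZ} built monotonic functions from the two-point function of the
stress-tensor trace. None of these ingredients is ours. To our knowledge, what
is new is the resulting nonperturbative QCD charge and its freezing value,
its next-to-leading order (NLO) relation to the $\MSb$ coupling, its
threshold relation, and the derivation of Anselmi's inequality.

We explain the idea and define the charge in Ch.\,\ref{pedestrian}.
Short distances are treated in Ch.\,\ref{short} and long distances in
Ch.\,\ref{long}. We close in Ch.\,\ref{summary}.

\chapter{Pedestrian view of $\aW$}
\label{pedestrian}

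\section{Why the trace anomaly measures the coupling}

The charge of quantum electrodynamics is monotonic because the photon vacuum
polarization has a positive spectral function. This argument fails for the
gluon, which is not a physical state. Nevertheless, QCD has a gauge-invariant
operator that measures the running directly, \textit{viz}.\ the trace of the
stress tensor. For massless quarks \cite{CDJ},
\begin{equation}
\Theta=-\frac B2\,G^a_{\mu\nu}G^{a\,\mu\nu},\qquad
B\equiv-\frac{\beta(\alpha_s)}{\alpha_s}
=\frac{\beta_0}{4}a_s+\frac{\beta_1}{16}a_s^2+\cdots,
\label{trace}
\end{equation}
where $a_s=\alpha_s/\pi$, $\beta=d\alpha_s/d\ln\mu^2$, and
$\beta_1=102-38n_f/3$ for $N_c=3$.

A probe coupled to $\Theta$ produces gluons at a rate proportional to $B^2$.
At leading order, $B^2=\beta_0|\beta|/4\pi$. The rate thus measures
$-d\alpha_s/d\ln s$, and its integral over $\ln s$ above $Q^2$ measures
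$\alpha_s(Q^2)$. At low energy the probe produces hadrons instead, but the rate
stays positive, so the integral keeps growing as $Q^2$ falls.
For a suitable probe, the complete integral is fixed by the number of massless
degrees of freedom lost between the UV and the IR.

\section{Definition of the charge}

Place QCD in the background metric $\Omega^2(x)\eta_{\mu\nu}$, with
$\Omega=1+\varphi$. This is equivalent to multiplying $\Lambda_s$ and all quark
masses by $\Omega(x)$ in flat space \cite{KS,LPR}. The dilaton $\varphi$ is
only an external source, and its linear coupling is $-\varphi\Theta$.
We call it on shell if $\Box\varphi=0$.

For a physical state $X$ of momentum $q$, with $q^2=s$, we define two
amplitudes. The first is $F_1=\langle X|\Theta(0)|0\rangle$. The second, $F_2$,
is the amplitude for two on-shell dilatons to produce $X$. They give three
spectral functions,
\begin{equation}
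\rho_{ij}(s)=(2\pi)^3\sum_X\delta^4(q-p_X)\,{\rm Re}\,F_i^*F_j\,,
\qquad i,j=1,2\,.
\label{rho}
\end{equation}
At each $s$, the matrix $\rho_{ij}$ is positive semidefinite. We define
\begin{equation}
\aW(Q^2)=\mathcal N\!\int\frac{ds}{s^2}\frac{\rho_{22}(s)}{s+Q^2}\,,\quad
\aT(Q^2)=\mathcal N\!\int\frac{ds}{s^2}\frac{\rho_{11}(s)}{s+Q^2}\,,\quad
\mathcal N=\frac{64\pi^3}{N_A\beta_0}\,.
\label{def}
\end{equation}
The constant $\mathcal N$ is fixed by requiring $\aW/\alpha_s\to1$ in the UV
(Sec.\,\ref{LO}). Both charges are gauge and renormalization group invariant,
because the amplitudes are. Our subject is $\aW$. Its companion $\aT$ provides
the link to the lattice.

We also need the forward amplitude $A(s)$ of four on-shell dilatons, and the
vertex $V(s)$ of two on-shell dilatons and one of virtuality $s$.
Unitarity gives ${\rm Im}A=\pi\rho_{22}$ and ${\rm Im}V=-\pi\rho_{12}$.

\section{Assumptions}

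\begin{enumerate}[(A)]
\item QCD is a unitary relativistic field theory, and $A(s)$ and $V(s)$ are
analytic apart from their unitarity singularities on the real axis.
\item At large $|s|$, the leading power of these amplitudes and of the
$\rho_{ij}$ is given by pQCD. (The source $\varphi$ is dimensionless, so its
hadron-like component is suppressed by $\Lambda_s^2/s$, up to logarithms.)
\item With massive quarks, or with no quarks, the spectrum has a gap and
$N_\pi=0$. With two or three massless flavors, the only massless particles are
the $N_\pi=n_f^2-1$ Nambu--Goldstone bosons.
\end{enumerate}
These are the assumptions under which the $a$-theorem is applied to QCD
\cite{KS,LPR}, extended to the vertex $V$. Equation~\eqref{main} does not depend
on $V$. The spectrum in (C) is an input: we do not derive confinement.

\chapter{Short distance: $\aW$ in perturbation theory}
\label{short}

In this chapter we set $N_c=3$ and neglect quark masses, which give only power
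corrections. The leading order holds for any $N_c$.

\section{First-order calculation}
\label{LO}

In $\MSb$ with $\mu^2=s$, the spectral function of $G^2$ is \cite{GG}
\begin{equation}
\rho_{GG}=\frac{N_As^2}{4\pi^2}\big[1+Ea_s+\mathcal O(a_s^2)\big],\qquad
E=\frac{73}{4}-\frac76n_f\,.
\end{equation}
With Eq.\,\eqref{trace}, this gives
\begin{equation}
\mathcal N\,\frac{\rho_{11}}{s^2}
=\frac{4\pi}{\beta_0}B^2\big[1+Ea_s+\mathcal O(a_s^2)\big].
\label{rho11}
\end{equation}

To obtain $F_2$, note that $\Lambda_s\to\Lambda_s\Omega$ replaces
$\alpha_s(\mu)$ by $\alpha_s(\mu/\Omega)$. The gauge Lagrangian becomes
$-\frac14(1+h)G^2$, with
\begin{equation}
1+h=\frac{\alpha_s(\mu)}{\alpha_s(\mu/\Omega)}
=1-2B\ln\Omega+\mathcal O(a_s^3\ln^2\Omega)\,.
\label{h}
\end{equation}
No other operator appears: there is no gauge-invariant scalar of dimension two,
and charge conjugation and parity forbid coupling $\partial_\mu\Omega$ to a
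singlet current. The interaction is therefore
$-\Theta\ln\Omega=-\Theta\,(\varphi-\varphi^2/2+\cdots)$, and
\begin{equation}
F_2=F_1+D\,.
\label{D}
\end{equation}
The term $F_1$ comes from the $\varphi^2$ contact vertex. The remainder $D$
contains two insertions of $\Theta$ and starts at order $a_s^2$, whereas $F_1$
starts at order $a_s$.

At leading order, then,
$\mathcal N\rho_{22}/s^2=\beta_0\alpha_s^2/4\pi=-d\alpha_s/d\ln s$.
The integral in Eq.\,\eqref{def} converges and $\aW/\alpha_s\to1$.

\section{Next-to-leading order}
\label{NLO}

The only NLO term not already contained in Eq.\,\eqref{rho11} is the
interference of $F_1$ with the tree-level $D$ in the two-gluon state.
The same graphs occur in Higgs pair production \cite{DDS}.
They can be summed using the field equations.

At tree level, each color behaves as a Maxwell field with Lagrangian
$-\frac14e^\chi G^2$, where $e^\chi=1+h$. It satisfies
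$\partial_\mu(e^\chi G^{\mu\nu})=0$ and $\partial_\mu\tilde G^{\mu\nu}=0$.
Write $e^{\chi/2}G=f_++f_-$, with $\tilde f_\pm=\pm if_\pm$.
The sum and difference of the two equations give
\begin{equation}
\partial_\mu f_\pm^{\mu\nu}=-\tfrac12(\partial_\mu\chi)\,f_\mp^{\mu\nu}\,.
\end{equation}
Each factor of $\chi$ thus flips the helicity of a propagating gluon.
By crossing, pairs of equal helicity are created only at odd orders in $\chi$.
Through second order in $\varphi$, their amplitude is linear in
\begin{equation}
\chi=h-\tfrac12h^2+\cdots=-2B\varphi+B(1-2B)\varphi^2+\cdots .
\end{equation}
The term $B\varphi^2$ is the contact vertex that gives $F_1$.
Consequently, $D=-2BF_1$ for equal helicities.

The scalar $\Theta$ does not create pairs of opposite helicity, so these enter
only through $|D|^2$, at order $a_s^4$. Their angular integral is finite, since
the two graphs have numerators of modulus proportional to $tu$ and denominators
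$t$ and $u$. Hence
\begin{equation}
\rho_{22}=\rho_{11}\big[1-\beta_0a_s+\mathcal O(a_s^2)\big].
\label{rho22}
\end{equation}

It remains to perform the spectral integral. With
$\sigma(s)=\mathcal N\rho_{22}/s^2$, Eq.\,\eqref{def} is identically
\begin{equation}
\aW(Q^2)=\int_{Q^2}^\infty\frac{ds}{s}\,\sigma(s)
+\int_0^\infty dy\,\frac{\sigma(Q^2e^{-y})-\sigma(Q^2e^{y})}{1+e^y}\,.
\end{equation}
The second term is $-(\pi^2/6)\,d\sigma/d\ln Q^2+\cdots=\mathcal O(a_s^3)$,
plus power corrections from small $s$. In the first, we substitute
$d\ln s=-da_s/(a_sB)$ and use Eqs.\,\eqref{rho11}, \eqref{rho22}:
\begin{equation}
\frac{\aW}{\pi}=\int_0^{a_s}dx\,
\Big[1+\Big(\frac{\beta_1}{4\beta_0}+E-\beta_0\Big)x\Big]+\mathcal O(a_s^3)\,.
\end{equation}
The result is
\begin{equation}
\aW(Q^2)=\alpha_s^{\MSb}(Q^2)\big[1+r_Wa_s+\mathcal O(a_s^2)\big],\qquad
r_W=\frac{29}{8}-\frac{n_f}{4}+\frac{\beta_1}{8\beta_0}\,.
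\label{rW}
\end{equation}
For $\aT$, the coefficient is $r_W+\beta_0/2$. Both charges therefore have the
universal two-loop $\beta$-function.

\section{$\Lambda_W$: the scale parameter}

Equation~\eqref{rW} gives $\Lambda_W=\Lambda_{\MSb}\,e^{2r_W/\beta_0}$.
For $n_f=3$, $r_W=271/72$ and $\Lambda_W=2.308\,\Lambda_{\MSb}$.
The value $\Lambda_{\MSb}=0.339(12)\,$GeV quoted in Ref.\,\cite{DBR} yields
$\Lambda_W=0.78(3)\,$GeV.

The Bjorken charge has $r_{g_1}=43/12$, so
$\Lambda_W/\Lambda_{g_1}=e^{13/324}=1.04$.
Writing each charge as $\alpha_s(1+k\alpha_s+\cdots)$, one has $k=1.20$ for
$\aW$, $1.14$ for $\alpha_{g_1}$ and $1.09$ for $\hat\alpha$ \cite{Binosi}.
At this order, $\aW$ is about as close to the measured charge as the PI charge
is. We have not computed the next order.

\chapter{Long distance behavior of $\aW$}
\label{long}

\section{The freezing value}
\label{freeze}

We use the following result \cite{KS,LPR}. Subtract from the dilaton effective
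action the anomalous term of the free UV theory. In a gapped theory, what
remains at low energy is
\begin{equation}
\int d^4x\,\Big\{\Delta a\Big[\frac{2(\partial\Omega)^4}{\Omega^4}
-\frac{4(\partial\Omega)^2\,\Box\Omega}{\Omega^3}\Big]
+c_0\Omega^4+c_1\Omega\Box\Omega+c_2\frac{(\Box\Omega)^2}{\Omega^2}
+\mathcal O(\partial^6)\Big\}.
\label{WZ}
\end{equation}
The $c_i$ are not universal, and $\Delta a=a_{\rm UV}-a_{\rm IR}$ is the change
in the Euler anomaly. A free real scalar, Dirac fermion and vector contribute
$1$, $11$ and $62$ units of $1/(5760\pi^2)$ to $a$. For QCD, therefore
\cite{Cardy},
\begin{equation}
\Delta a=\frac{62N_A+11N_cn_f-N_\pi}{5760\pi^2}\,.
\label{Da}
\end{equation}

The $c_0$ term gives constants, which a counterterm removes.
The $c_1$ term is quadratic in $\varphi$, and the $c_2$ term requires two
off-shell legs. Only the $\Delta a$ term contributes to $A$ at order $s^2$, so
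$A\to8\Delta a\,s^2$ as $s\to0$. This remains true with massless
Nambu--Goldstone bosons \cite[Secs.\,2.2, 2.3]{LPR}.

At large $|s|$, $A/s^2$ vanishes as $1/\ln s$ \cite[Sec.\,2.4]{LPR}.
Since $A$ is even in $s$, its dispersion relation reads
\begin{equation}
A(s)=s^2\!\int\frac{ds'}{s'^2}\,\rho_{22}(s')
\Big[\frac1{s'+s}+\frac1{s'-s}\Big]
=\frac{s^2}{\mathcal N}\big[\aW(s)+\aW(-s)\big].
\end{equation}
Thus $\aW$ is the contribution of one cut to a physical amplitude.
The limit $s\to0$ is the Komargodski--Schwimmer sum rule,
\begin{equation}
\int\frac{ds}{s^3}\,\rho_{22}(s)=4\Delta a\,.
\label{SR22}
\end{equation}
It follows that $\alpha_0\equiv\aW(0)=4\mathcal N\Delta a$.
This is Eq.\,\eqref{main}, with $d\nu=\mathcal N\rho_{22}\,ds/s^3$.

Values are listed in Table~\ref{tab}. For three flavors, $\alpha_0=1.138$ in the
chiral limit and $\alpha_0=1.154$ otherwise. The latter does not depend on the
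quark masses, and neither value receives perturbative or nonperturbative
corrections.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$n_f$ & 0 & 2 & 3\\
\hline
$\alpha_0/\pi$, gapped & $124/495$ & $281/870$ & $119/324$\\
$\alpha_0/\pi$, chiral limit & -- & $559/1740$ & $587/1620$\\
$\Lambda_W/\Lambda_{\MSb}$ & 2.39 & 2.34 & 2.31\\
\hline
\end{tabular}
\caption{\label{tab}\small Freezing values and scale parameters for $N_c=3$.}
\end{table}

\section{The pion threshold}
\label{pion}

At lowest chiral order, each real pion field has the Lagrangian
$\frac12\Omega^2(\partial\pi)^2-\frac12m_\pi^2\Omega^4\pi^2$.
With $\pi'=\Omega\pi$, this becomes
\begin{equation}
\tfrac12(\partial\pi')^2-\tfrac12m_\pi^2\Omega^2\pi'^2
+\tfrac12\frac{\Box\Omega}{\Omega}\,\pi'^2\,.
\label{Lpi}
\end{equation}
The last term vanishes on shell. In the chiral limit, then, $F_2$ starts at
order $s^2$ for two pions. For four pions it starts at order $s$, and their
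phase space supplies a further factor $s^2$. Other states are more suppressed.
Hence $\rho_{22}=\mathcal O(s^4)$, up to logarithms, and $\int d\nu/s$ is finite
even without a gap.

For $m_\pi\neq0$, the contact and exchange graphs give
\begin{equation}
F_1=s+2m_\pi^2\,,\qquad F_2=2m_\pi^2(2\xi-1)\,,\qquad
\xi=\frac{1-v^2}{1-v^2\cos^2\theta}\,,
\label{Fpi}
\end{equation}
where $v^2=1-4m_\pi^2/s$ and $\theta$ is the scattering angle.
Denoting the angular average by brackets, the pair contributes
\begin{equation}
\int\frac{ds}{s^3}\rho_{ij}=\frac1{64\pi^2}\int_0^1dv\,v^2(1-v^2)\,
\frac{\langle F_iF_j\rangle}{4m_\pi^4}\,.
\label{Ipi}
\end{equation}
One has $\langle\xi\rangle=(1-v^2)\,{\rm artanh}(v)/v$ and
$\langle\xi^2\rangle=\frac12(1-v^2)(1+\langle\xi\rangle)$, so
\begin{equation}
\int_0^1dv\,v^2(1-v^2)\,\big\{1,\ \langle\xi\rangle,\ \langle\xi^2\rangle\big\}
=\Big\{\frac2{15},\ \frac4{45},\ \frac1{15}\Big\}.
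\label{moments}
\end{equation}
This gives $\int ds\,\rho_{22}/s^3=4/(5760\pi^2)$, which is one unit in
Eq.\,\eqref{Da}, as for the free scalar of Ref.\,\cite{KS}.
It also explains the two rows of Table~\ref{tab}: as $m_\pi\to0$, this weight
moves to $s=0$ and drops out of $\aW(Q^2>0)$.

\section{The nonperturbative $\beta$-function}
\label{beta}

Let $s_0\ge0$ be the lowest squared mass in the support of $d\nu$, and write
$w=s/(s+Q^2)$, so that $\aW=\int d\nu\,w$. The following properties hold at
every scale. They are classical consequences of a positive spectral
representation, familiar from electrodynamics \cite{Krasnikov}.

\begin{enumerate}[(i)]
\item \emph{Analyticity.} The measure is finite, so $\aW$ is holomorphic outside
the timelike half-line $Q^2\le-s_0$. There is neither a Landau pole nor a
complex singularity.

\item \emph{Monotonicity.} For $Q^2>0$ and every $n\ge0$,
\begin{equation}
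\Big(-\frac{d}{dQ^2}\Big)^n\aW=n!\int\frac{s\,d\nu}{(s+Q^2)^{n+1}}>0\,.
\end{equation}
The charge takes each value in $(0,\alpha_0)$ exactly once, and
$\beta_W\equiv d\aW/d\ln Q^2$ is a single-valued function of $\aW$.

\item \emph{Maximal rate of running.} Since $dw/d\ln Q^2=-w(1-w)$, one has
$\beta_W=-\aW+\int d\nu\,w^2$. The Cauchy--Schwarz inequality gives
$\int d\nu\,w^2\ge\aW^2/\alpha_0$. Therefore
\begin{equation}
-\aW\Big(1-\frac{\aW}{\alpha_0}\Big)\le\beta_W<0\,.
\label{betabound}
\end{equation}
A single narrow state saturates the lower bound, so positivity and the sum rule
alone allow no stronger one.

\item \emph{Approach to the fixed point.} A second derivative gives
\begin{equation}
\frac{d\beta_W}{d\aW}=\frac{\int d\nu\,w(1-w)(2w-1)}{\int d\nu\,w(1-w)}\,.
\end{equation}
Now $w(1-w)/Q^2\le1/s$, which is integrable by Sec.\,\ref{pion}.
Dominated convergence as $Q^2\to0$ yields $\beta_W'(\alpha_0)=1$, with or
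without quark masses.

\item \emph{Freezing scale.} Define $M^2(Q^2)=Q^2\aW/(\alpha_0-\aW)$.
By Eq.\,\eqref{betabound},
\begin{equation}
\frac{d\ln M^2}{d\ln Q^2}=1+\frac{\alpha_0\,\beta_W}{\aW(\alpha_0-\aW)}\ge0\,.
\end{equation}
Moreover, $M^2(0)=\alpha_0/\!\int(d\nu/s)\ge s_0$. Thus, for $Q\le Q_1$,
\begin{equation}
\frac{\alpha_0}{1+Q^2/M^2(0)}\le\aW(Q^2)\le\frac{\alpha_0}{1+Q^2/M^2(Q_1^2)}\,.
\label{band}
\end{equation}
One value at a perturbative scale $Q_1$ bounds the charge from above throughout
the IR. The lower bound shows that the running stops for $Q^2\ll s_0$, which
gives a precise form to the maximum wavelength argument of Ref.\,\cite{BS}.
\end{enumerate}

Equation~\eqref{betabound} also limits the reach of pQCD without any matching
to a model. For three massless flavors and $x=\aW/\pi$, the two-loop
$\beta$-function satisfies it only if $\frac94x+4x^2\le1-\frac{1620}{587}x$,
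\textit{i.e}., $x\le0.175$. The two-loop solution,
\begin{equation}
\frac94\ln\frac{Q^2}{\Lambda_W^2}=\frac1x+\frac{16}{9}\ln\frac{9x/4}{1+16x/9}\,,
\end{equation}
reaches this value at $Q=2.2\,\Lambda_W\approx1.7\,$GeV. Below that scale,
two-loop running of $\aW$ contradicts unitarity. It may fail earlier.

\section{Quark thresholds}

Let one of the $n_f$ quarks have a large mass $m_h$. From Eq.\,\eqref{def},
\begin{equation}
\beta_0\big[\alpha_0-\aW(Q^2)\big]
=\frac{64\pi^3}{N_A}\int\frac{ds}{s^3}\,\rho_{22}(s)\,\frac{Q^2}{s+Q^2}\,.
\label{thr1}
\end{equation}
By positivity, the region $s>S$ contributes at most $\beta_0\alpha_0Q^2/S$,
uniformly in $m_h$. On $s\le S$, the decoupling theorem \cite{AC} says that
$\rho_{22}$ tends to that of the $(n_f-1)$-flavor theory as $m_h\to\infty$, with
the scale parameter of that theory held fixed. Taking $m_h\to\infty$ and then
$S\to\infty$, we find that Eq.\,\eqref{thr1} has the same value in both
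theories. Equation~\eqref{main} then gives, for $N_c=3$,
\begin{equation}
\lim_{m_h\to\infty}\beta_0^{(n_f)}\aW^{(n_f)}(Q^2)
=\beta_0^{(n_f-1)}\aW^{(n_f-1)}(Q^2)+\frac{11\pi}{60}\,.
\label{thr2}
\end{equation}
In contrast to the $\MSb$ matching relation, this has no corrections in
$\alpha_s$ and holds down to $Q^2=0$. A heavy quark leaves only a known constant
and a change of normalization. The charge relevant to light hadrons is
$\aW^{(3)}$.

\section{Connection with lattice gauge theory}
\label{lattice}

The companion charge needs only the Euclidean correlator
\begin{equation}
C(t)=\int d^3x\,\langle\Theta(t,\vec x)\Theta(0)\rangle_c
=\int ds\,\rho_{11}(s)\,\frac{e^{-\sqrt s\,t}}{2\sqrt s}\,,\qquad t>0\,.
\end{equation}
As for the hadronic vacuum polarization \cite{BM}, inserting this representation
shows that
\begin{equation}
\aT(Q^2)=\frac{2\mathcal N}{Q^4}\int_0^\infty dt\,C(t)
\Big[\cos Qt-1+\tfrac12Q^2t^2\Big].
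\end{equation}
In the chiral limit, Eq.\,\eqref{Fpi} gives $\rho_{11}\propto s^2$, so $\aT$
diverges logarithmically as $Q^2\to0$ (see also Ref.\,\cite{PZ}).
This is why we base the charge on $F_2$. In the rest of this section the theory
is gapped, and $\aT$ then shares properties (i)--(v).

Consider the vertex $V$. In Eq.\,\eqref{WZ}, it receives only the cubic term
$-4\Delta a\,(\partial\varphi)^2\Box\varphi$, in which $\Box$ must act on the
off-shell leg. Thus $V=-4\Delta a\,s^2+\mathcal O(s^3)$, in agreement with
Ref.\,\cite[Eq.\,(3.12)]{KKPS}. At large $|s|$, $V/s^2$ vanishes as $1/\ln s$.
No constant can be left over, because the only ambiguous four-derivative term
is the $c_2$ term, which does not contribute. The function $V/s^2$ therefore
obeys an unsubtracted dispersion relation, and at $s=0$,
\begin{equation}
\int\frac{ds}{s^3}\,\rho_{12}(s)=4\Delta a\,.
\label{SR12}
\end{equation}
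(Related anomaly sum rules are discussed in Refs.\,\cite{HM,Analyticity}.)

The right-hand sides of Eqs.\,\eqref{SR22} and \eqref{SR12} are equal.
Since $|F_2-F_1|^2$ has the spectral function
$\rho_{11}-2\rho_{12}+\rho_{22}$, we obtain
\begin{equation}
\aT(0)-\aW(0)=\mathcal N\int\frac{ds}{s^3}\,
(2\pi)^3\sum_X\delta^4(q-p_X)\,|F_2-F_1|^2\ge0\,.
\label{ineq}
\end{equation}
In QCD the inequality is strict, because $D\ne0$ at large $s$
(Sec.\,\ref{NLO}).

Using $\int d^4x\,x^4\langle\Theta(x)\Theta(0)\rangle_c
=192\int ds\,\rho_{11}/s^3$, with contact terms excluded,
Eq.\,\eqref{ineq} becomes
\begin{equation}
\int d^4x\,x^4\,\langle\Theta(x)\Theta(0)\rangle_c\ge768\,\Delta a\,.
\label{Ans}
\end{equation}
This is the inequality $\Delta a'\ge\Delta a$ conjectured by Anselmi
\cite[Eqs.\,(3.1), (4.1)]{Anselmi02}, who noted that contact terms obstruct a
proof by reflection positivity. Here those terms are part of the physical
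amplitude $F_2$. The derivation applies to any gapped unitary theory in which
the two sum rules hold.

The same argument relates the two charges at every scale. Insert $1=w+(1-w)$
into Eq.\,\eqref{SR12} and apply the Cauchy--Schwarz inequality to each part:
\begin{equation}
\alpha_0\le\sqrt{\aW(Q^2)\,\aT(Q^2)}
+\sqrt{\big[\alpha_0-\aW(Q^2)\big]\big[\aT(0)-\aT(Q^2)\big]}\,.
\end{equation}
A lattice determination of $\aT$ thus restricts $\aW(Q^2)$ to an interval.

Two checks are available.
\begin{enumerate}[(a)]
\item For a free massive scalar, $F_1=2m^2$ and $F_2$ is as in
Eq.\,\eqref{Fpi}. In units of $1/(64\pi^2)$, Eqs.\,\eqref{Ipi}, \eqref{moments}
give $6/45$, $2/45$ and $2/45$ for the integrals of $\rho_{11}$, $\rho_{12}$ and
$\rho_{22}$. The last two equal $4\Delta a$, which confirms the sign and
normalization of Eq.\,\eqref{SR12}.
\item In SU(3) pure gauge theory, Eq.\,\eqref{ineq} requires
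$\int ds\,\rho_{11}/s^3>0.0349$. For the lightest scalar glueball, Meyer
\cite{Meyer} finds $M_Sr_0=3.958(47)$ and $|F_1|r_0^3=11.6(1.1)$, where $r_0$ is
the Sommer scale. This state contributes $|F_1|^2/M_S^6=0.035(7)$, with the
errors treated as uncorrelated. All other contributions are positive, so the
published data are consistent with the bound.
\end{enumerate}

\section{Comparison with other charges}

The representation in Eq.\,\eqref{main} is not available for $\alpha_{g_1}$.
Its slope at the origin is fixed by the nucleon anomalous magnetic moments
\cite{DBR}:
\begin{equation}
\frac1{M^2(0)}=\frac{3}{4g_A}
\Big(\frac{\kappa_n^2}{M_n^2}-\frac{\kappa_p^2}{M_p^2}\Big)
=0.29\ {\rm GeV}^{-2}.
\end{equation}
With a positive measure, Eq.\,\eqref{band} would require
$\alpha_{g_1}/\pi\ge0.53$ at $Q^2=3\,$GeV$^2$. The Bjorken sum measured there,
$0.192\pm0.007\pm0.015$ \cite{COMPASS}, gives $\alpha_{g_1}/\pi=0.10(8)$.
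The Gaussian HLFQCD charge violates Eq.\,\eqref{betabound}, and its UV extension
\cite{HLFHS} lacks property (i).

The charge closest in form to $\aW$ is the analytic coupling \cite{SS}, which
continues the perturbative spectral function to $s=0$ and freezes at
$4\pi/\beta_0$. With the physical spectral function, Eq.\,\eqref{main}
multiplies this by $31/45$ in pure gauge theory and by $587/720$ for three
massless flavors.

Any freezing value belongs to the definition of its charge, so
Eq.\,\eqref{main} does not conflict with $\alpha_{g_1}(0)=\pi$. It does show
that the value $\pi$ is not universal among physical charges: $\aW$ and
$\alpha_{g_1}$ have scale parameters within about 4\% of each other, yet their
freezing values differ by a factor of 2.7.

\chapter{Summary and Perspective}
\label{summary}

We have defined a QCD effective charge from a gauge-invariant vacuum amplitude.
At short distance it follows pQCD, with
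$\Lambda_W=2.308\,\Lambda_{\MSb}$ for three flavors. Under assumptions (A)--(C),
it is analytic in the cut plane and strictly decreasing, and it freezes at the
value in Eq.\,\eqref{main}. Its $\beta$-function obeys Eq.\,\eqref{betabound},
and heavy quarks are removed exactly by Eq.\,\eqref{thr2}.

For the charges of Ref.\,\cite{DBR} and their successors, monotonic running
toward a finite IR limit rests on data, models or numerical results in a fixed
gauge. For $\aW$, monotonicity follows from unitarity, and the limit is fixed
by counting the gluons and quarks of the UV and the massless pions of the IR.

In two respects $\aW$ falls short of the practical criteria of Ref.\,\cite{DBR}.
No experiment measures it directly, and we have not used it to compute hadron
masses or structure. The charges $\alpha_{g_1}$ and $\hat\alpha$ keep those
advantages. The most direct next step is a lattice calculation of $\aT(Q^2)$,
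which would test Eq.\,\eqref{Ans} and constrain $\aW$ between its two limits.

\section*{Abbreviations}
\begin{tabular}{ll}
HLFQCD & holographic light-front QCD\\
IR, UV & infrared, ultraviolet\\
$\MSb$ & modified minimal subtraction\\
NLO & next-to-leading order\\
PI & process independent\\
(p)QCD & (perturbative) quantum chromodynamics
\end{tabular}

\end{document}
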